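\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rb}{\overline{\mathbb{R}^n}}
\newcommand{\RR}{\mathfrak{R}^{\Phi}_{M,\Delta}}
\newcommand{\SP}{S^{\Phi}_{M,\Delta}}
\DeclareMathOperator{\md}{mod}

\title{A short proof of the equicontinuity criterion\\
for mappings quasiconformal in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryazanov and Sevost'yanov characterized the non-decreasing convex functions
$\Phi$ for which a bound on $\int\Phi(Q)$ makes the ring $Q$-homeomorphisms
omitting a set of given spherical diameter equicontinuous in a domain of
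$\Rn$, $n\ge2$. We give a short self-contained proof of their criterion.
Sufficiency comes from one pointwise inequality, which provides a single test
function for the whole class. Necessity comes from an explicit radial mapping
and holds without convexity.
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $dm$ is the Lebesgue measure in $\Rn$, and $D$ is a
domain in $\Rb=\Rn\cup\{\infty\}$.

A mapping is quasiconformal in the mean when a dilatation $Q$ of it, possibly
unbounded, obeys a restriction such as
\begin{equation}\label{mean}
\int_D\Phi(Q(x))\,dm(x)\le M .
\end{equation}
For the background see the monographs \cite{IM} and \cite{MRSY}. Ryazanov and
Sevost'yanov \cite[Theorems 4.1 and 5.1]{RS} found the exact condition on a
convex $\Phi$ under which a restriction of this kind gives equicontinuity of
ring $Q$-homeomorphisms. We reprove both halves of their result, as Theorems
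\ref{suff} and \ref{nec} below.

The sufficiency proof in \cite{RS} goes through the spherical means of $Q$.
It quotes a distortion theorem from \cite{RS07}, which rests on the extremal
property of the Teichm\"uller ring. It then estimates an integral of these
means by Jensen's inequality and the removal of an exceptional set of radii,
refining \cite{RSY}. Spherical means remain the tool in the later extensions
\cite{Sev} and \cite{DDS}. The necessity proof in \cite{RS} normalizes $\Phi$
several times and solves a functional equation.

None of these steps is needed here. We bound $Q$ pointwise by
\eqref{point} and integrate once. The geometric input is an elementary lower
bound for a modulus, which we prove in full. The counterexample is given by
the formula \eqref{alpha}. Apart from calculus, the two proofs use only the
conformal invariance of the modulus, the invariance of domain and the
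Arzel\`a--Ascoli theorem.

The ingredients have predecessors. Weighted moduli and capacities of rings
were estimated under Orlicz-type conditions in \cite{GMSV}, \cite{KO} and
\cite{HHPS}, and no novelty is claimed for the use of a radial test function.
The device closest to ours is the removal of the weight by a pointwise Young
inequality, applied to exponentially integrable distortion in the plane in
\cite{Hi} and \cite{HHPS}. Slicing by spheres, as in Section 2, is the
classical method of Gehring and V\"ais\"al\"a, see \cite{Ge} and
\cite[Sections 10--12]{Va}. Radial mappings that open a cavity are the usual
counterexamples in this field, cf.\ \cite{IM}, \cite{KKMOZ} and \cite{RS}.
Our contribution is the way these ideas are combined, in particular the
choices \eqref{k} and \eqref{alpha}, which work in every dimension and need
no regularity of $\Phi$ beyond the hypotheses.

Let us fix the terminology. The {\bf modulus} of a curve family $\Gamma$ is
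\[
\md\Gamma=\inf\int_{\Rn}\rho^n\,dm ,
\]
the infimum being over the {\bf admissible} $\rho$, that is, Borel functions
$\rho:\Rn\to[0,\infty]$ with $\int_\gamma\rho\,|dx|\ge1$ for all locally
rectifiable $\gamma\in\Gamma$. We write $B(x_0,r)$ and $S(x_0,r)$ for open
balls and spheres, and $\omega_{n-1}$ for the area of the unit sphere of
$\Rn$. For $0<r_1<r_2$, let $A=A(x_0,r_1,r_2)$ be the ring
$r_1<|x-x_0|<r_2$, and let $\Gamma_A$ consist of the curves that join its two
boundary spheres within $A$.

By a homeomorphism $f:D\to\Rb$ we mean a continuous injection; it is an open
mapping by the invariance of domain. Let $Q:D\to[0,\infty]$ be measurable.
One calls $f$ a {\bf ring $Q$-homeomorphism at} $x_0\in D\setminus\{\infty\}$
if
\begin{equation}\label{ring}
\md f(\Gamma_A)\le\int_A Q(x)\,\eta^n(|x-x_0|)\,dm(x)
\end{equation}
whenever $A=A(x_0,r_1,r_2)$, $\overline{B}(x_0,r_2)\subset D$, and
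$\eta\ge0$ is measurable with $\int_{r_1}^{r_2}\eta\,dr\ge1$. At
$x_0=\infty$ the same is required of $f\circ\iota$ and $Q\circ\iota$ at the
origin, where $\iota(x)=x/|x|^2$. A {\bf ring $Q$-homeomorphism in $D$} has
this property at all points of $D$.

The {\bf inner dilatation} is $K_I(x,f)=|\det f'(x)|/l^n$, where $l$ is the
least singular value of $f'(x)$. If $l=0$, its value is $1$ for $f'(x)=0$ and
$\infty$ otherwise. Near $\infty$, dilatations and Sobolev classes are read
in the coordinate $\iota$.

\section{Preliminaries}

Distances in $\Rb$ are measured in the {\bf chordal metric}
\[
h(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\,\sqrt{1+|y|^2}},\qquad
h(x,\infty)=\frac1{\sqrt{1+|x|^2}} .
\]
One has $h\le1$, and $h(E)$ stands for the diameter of a set $E$. The
isometries of $h$, among them $\iota$, are M\"obius transformations and act
transitively on $\Rb$. They preserve moduli, dilatations and the finite
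measure $(1+|x|^2)^{-n}dm(x)$.

A family of continuous mappings $D\to\Rb$ is {\bf normal} if each sequence in
it has a locally uniformly convergent subsequence. By the Arzel\`a--Ascoli
theorem, this happens exactly when the family is {\bf equicontinuous} with
respect to $h$ at each point of $D$.

For a non-decreasing $\Phi:[0,\infty]\to[0,\infty]$ put $\tau_0=\Phi(0)$ and
$\Phi^{-1}(\tau)=\inf\{t:\Phi(t)\ge\tau\}$, with $\inf\varnothing=\infty$.
This function is non-decreasing, and
\begin{equation}\label{inv}
t<\Phi^{-1}(\tau)\ \Longrightarrow\ \Phi(t)<\tau,\qquad
t>\Phi^{-1}(\tau)\ \Longrightarrow\ \Phi(t)\ge\tau .
\end{equation}

The next two propositions involve neither $Q$ nor $\Phi$. They are versions
of textbook facts, see \cite[Sections 10--12]{Va}, and we include their
proofs to keep the argument complete.

\begin{proposition}\label{sphere}
Let $u,v$ be distinct points of $S=S(p,t)$, and let $\rho\ge0$ be a Borel
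function whose integral along every rectifiable curve on $S$ from $u$ to $v$
is at least $1$. Then $\int_S\rho^n\,d\mathcal A\ge c_n/t$, where
$\mathcal A$ is the area measure and $c_n>0$ depends only on $n$.
\end{proposition}

\begin{proof}
By scaling, let $S$ be the unit sphere. For $w\in S\setminus\{\pm u,\pm v\}$,
the half great circles issuing from $u$ and from $v$ through $w$ together
contain a curve from $u$ to $v$. So the integrals of $\rho$ along them add up
to at least $1$. Averaging in $w$, we find that one of the two integrals, say
the first, has mean at least $1/2$.

Write $w=u\cos s+\xi\sin s$ with $0<s<\pi$ and $\xi\in S\cap u^\perp$, so
that $d\mathcal A=\sin^{n-2}s\,ds\,d\xi$ (for $n=2$, $d\xi$ is the counting
measure and $\omega_0=2$). H\"older's inequality gives
\[
\frac{\omega_{n-2}}2\le\iint\rho\,ds\,d\xi\le
\Big(\int_S\rho^n\,d\mathcal A\Big)^{\frac1n}
\Big(\omega_{n-2}\int_0^\pi(\sin s)^{-\frac{n-2}{n-1}}\,ds\Big)^{\frac{n-1}n},
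\]
and the last integral is finite.
\end{proof}

\begin{proposition}\label{lower}
Let $f:D\to\Rb$ be a homeomorphism with $h(\Rb\setminus f(D))\ge\Delta>0$.
If $A=A(x_0,r_1,r_2)$, $\overline B(x_0,r_2)\subset D$ and $|x-x_0|\le r_1$,
then
\begin{equation}\label{low}
\md f(\Gamma_A)\ge\frac{c_n}2\,
\log\big(1+2\Delta^2h^2(f(x),f(x_0))\big).
\end{equation}
\end{proposition}

\begin{proof}
The omitted set is compact. After an isometry of $h$ we may therefore assume
that it contains $\infty$ and a point $a$ with $h(a,\infty)\ge\Delta$. Name
the points $f(x)$, $f(x_0)$ as $y,z$ so that $|y-a|\le|z-a|$. Put
$p=(a+y)/2$, $t_1=|y-a|/2$ and $t_2=|z-p|$. By the parallelogram law,
\[
t_2^2=\tfrac12|z-a|^2+\tfrac12|z-y|^2-t_1^2\ \ge\ t_1^2+\tfrac12|z-y|^2 .
\]
Also $|y-a|\le\sqrt{1+|y|^2}/\Delta$, because $h(y,a)\le1$. Hence
\begin{equation}\label{ratio}
\frac{t_2^2}{t_1^2}\ge1+\frac{2|z-y|^2}{|y-a|^2}\ge1+2\Delta^2h^2(y,z).
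\end{equation}

For $t_1<t<t_2$, the sphere $S=S(p,t)$ has $y,a$ inside and $z,\infty$
outside. So it meets the connected set $f(\overline B(x_0,r_1))$ at some
point $u$. It also contains a point $v$ outside the open set
$U=f(B(x_0,r_2))$. Indeed, if $S\subset U$, then the connected set
$\partial U=f(S(x_0,r_2))$ misses one of the two components of
$\Rb\setminus S$. That component meets $U$, hence lies in $U$, although it
contains $a$ or $\infty$.

Every curve from $u$ to $v$ has a subcurve in $f(\Gamma_A)$. So Proposition
\ref{sphere} applies on $S$ to any $\rho$ admissible for $f(\Gamma_A)$.
Integration in $t$ gives $\int\rho^n\,dm\ge c_n\log(t_2/t_1)$, and
\eqref{low} follows from \eqref{ratio}.
\end{proof}

\section{The main lemma}

The test function in the following lemma does not depend on $Q$.

\begin{lemma}\label{main}
Let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing and convex, with
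$\tau_0<\infty$ and $0<\Phi^{-1}<\infty$ on $(\tau_0,\infty)$. For a ring
$A=A(x_0,r_1,r_2)$ put
\begin{equation}\label{k}
k(r)=\big[\Phi^{-1}(\tau_0+r^{-n})\big]^{\frac1{n-1}},\qquad
I=\int_{r_1}^{r_2}\frac{dr}{r\,k(r)},\qquad
\eta(r)=\frac1{I\,r\,k(r)} .
\end{equation}
Then $\int_{r_1}^{r_2}\eta\,dr=1$, and every measurable $Q:A\to[0,\infty]$
satisfies
\begin{equation}\label{up}
\int_AQ(x)\,\eta^n(|x-x_0|)\,dm(x)\le
\frac{\omega_{n-1}}{I^{n-1}}+\frac1{k(r_2)\,I^n}\int_A\Phi(Q)\,dm .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{point}
t\le k^{n-1}(r)\,\big(1+r^n\Phi(t)\big),\qquad t\in[0,\infty],\ r>0 .
\end{equation}
This is clear for $t\le k^{n-1}(r)$. If $k^{n-1}(r)<s<t<\infty$, then
\eqref{inv} and convexity give
\[
\tau_0+r^{-n}\le\Phi(s)\le\tau_0+\frac st\,\Phi(t).
\]
Thus $t\le s\,r^n\Phi(t)$, and we let $s$ decrease to $k^{n-1}(r)$. The case
$t=\infty$ follows by monotonicity of $\Phi$.

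Now take $t=Q(x)$, $r=|x-x_0|$ in \eqref{point} and divide by $r^nk^n(r)$.
Since $k$ is non-increasing,
\[
\frac{Q(x)}{r^nk^n(r)}\le\frac1{r^nk(r)}+\frac{\Phi(Q(x))}{k(r_2)},
\qquad x\in A .
\]
The first term on the right has integral $\omega_{n-1}I$ over $A$.
Integrating and dividing by $I^n$, we obtain \eqref{up}.
\end{proof}

\section{Sufficient conditions for equicontinuity}

Following \cite{RS}, let $\RR$ be the class of all $f$ with
$h(\Rb\setminus f(D))\ge\Delta$ that are ring $Q$-homeomorphisms in $D$ for
some $Q$, depending on $f$, with
\begin{equation}\label{class}
\int_D\Phi(Q(x))\,\frac{dm(x)}{(1+|x|^2)^n}\le M .
\end{equation}
This restriction is weaker than \eqref{mean}.

\begin{theorem}\label{suff}
Let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing and convex, and let
\begin{equation}\label{div}
\int_{\delta}^\infty
\frac{d\tau}{\tau\,[\Phi^{-1}(\tau)]^{\frac1{n-1}}}=\infty
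\end{equation}
for some $\delta\in(\tau_0,\infty)$. Then $\RR$ is equicontinuous and normal
for all $M\in(0,\infty)$ and $\Delta\in(0,1)$.
\end{theorem}

\begin{proof}
We first dispose of a degenerate case. Suppose that $\Phi^{-1}(\tau)=0$ for
some $\tau>\tau_0$. Then $\tau\le\Phi(\lambda t)\le\tau_0+\lambda\Phi(t)$ for
all $t>0$ and $\lambda\in(0,1)$, so $\Phi=\infty$ on $(0,\infty]$. Now
\eqref{class} forces $Q=0$ a.e., which is incompatible with \eqref{ring} and
\eqref{low}. Thus the class is empty.

So let $\Phi^{-1}>0$ on $(\tau_0,\infty)$. The integrand in \eqref{div} is
then bounded on compact subintervals of $(\tau_0,\infty)$, and \eqref{div}
holds for every $\delta$ in this interval. In particular $\Phi^{-1}$ is
finite there, and Lemma \ref{main} applies.

Fix $x_0\in D$. We may assume $x_0\ne\infty$, since composition with $\iota$
changes neither the omitted set nor the integral in \eqref{class}. Fix $r_2$
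with $\overline B(x_0,r_2)\subset D$. By \eqref{class}, the integral of
$\Phi(Q)$ over this ball is at most $L=M\,(1+(|x_0|+r_2)^2)^n$. Combining
\eqref{low}, \eqref{ring} and \eqref{up}, we get
\begin{equation}\label{final}
\frac{c_n}2\log\big(1+2\Delta^2h^2(f(x),f(x_0))\big)\le\md f(\Gamma_A)\le
\frac{\omega_{n-1}}{I^{n-1}}+\frac{L}{k(r_2)\,I^n}
\end{equation}
for all $f\in\RR$ and $|x-x_0|\le r_1<r_2$. The right-hand side does not
depend on $f$. It tends to $0$ as $r_1\to0$, because the substitution
$\tau=\tau_0+r^{-n}$ and \eqref{div} give
\begin{equation}\label{I}
I\ge\frac1n\int_{\tau_0+r_2^{-n}}^{\tau_0+r_1^{-n}}
\frac{d\tau}{\tau\,[\Phi^{-1}(\tau)]^{\frac1{n-1}}}\longrightarrow\infty .
\end{equation}
Hence the class is equicontinuous, and therefore normal.
\end{proof}

Let $\SP$ be the class of homeomorphisms $f\in W^{1,n}_{\rm loc}(D)$ with
$h(\Rb\setminus f(D))\ge\Delta$ for which $Q=K_I(\cdot,f)$ is locally
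integrable and satisfies \eqref{class}. It is known that a
$W^{1,n}_{\rm loc}$ homeomorphism with locally integrable $K_I$ is a ring
$K_I$-homeomorphism, see \cite{MRSY} and \cite[Section 1]{RS}. Thus
$\SP\subset\RR$. We use this fact only to pass from one class to the other.

\begin{corollary}
Under the hypotheses of Theorem \ref{suff}, the classes $\SP$ are
equicontinuous and normal.
\end{corollary}

\begin{remark}
Lemma \ref{main} also recovers the rate of decay found in \cite[(4.6)]{RS},
if Proposition \ref{lower} is replaced by the Teichm\"uller ring estimate.
The latter says that the curves joining disjoint nondegenerate continua
$E,F\subset\Rb$ have modulus at least
$\omega_{n-1}\big[\log\frac{\beta_n}{h(E)h(F)}\big]^{1-n}$, where $\beta_n>1$
depends only on $n$, see \cite[Chapter 7]{MRSY}. Take $r_1=|x-x_0|$,
$E=f(\overline B(x_0,r_1))$, $F=\Rb\setminus f(B(x_0,r_2))$ and
$C=L/(\omega_{n-1}k(r_2))$. By the second inequality in \eqref{final}, the
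logarithm is at least $I(1+C/I)^{-1/(n-1)}\ge I-C$. So
\[
h(f(x),f(x_0))\le\frac{\beta_n\,e^{C}}{\Delta}\,e^{-I},
\]
with $I$ bounded below by \eqref{I}.
\end{remark}

\section{Necessary conditions for equicontinuity}

For $D=\Rb$ every homeomorphism is onto, the classes are empty, and there is
no converse. In \cite{RS} the converse is proved in the unit ball. The
argument below covers every other domain as well, and it needs neither the
convexity nor the growth condition of \cite[Theorem 5.1, Lemma 5.1]{RS}.

\begin{theorem}\label{nec}
Let $D\ne\Rb$, and let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing. If
the classes $\SP$ are equicontinuous, or normal, for all $M\in(0,\infty)$ and
$\Delta\in(0,1)$, then \eqref{div} holds for every
$\delta\in(\tau_0,\infty)$. The same is true with $\RR$ in place of $\SP$.
\end{theorem}

\begin{proof}
Suppose that the integral in \eqref{div} is finite for some $\delta$. Then
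$\Phi(1)<\infty$, for otherwise $\Phi^{-1}\le1$. With the conventions
$1/0=\infty$ and $1/\infty=0$, put
\begin{equation}\label{alpha}
\alpha(r)=\min\Big\{1,\ r+\big[\Phi^{-1}(1/r)\big]^{-\frac1{n-1}}\Big\},
\qquad r>0 .
\end{equation}
This function is non-decreasing, and $\min\{1,r\}\le\alpha(r)\le1$. Moreover,
\begin{equation}\label{two}
J:=\int_0^1\alpha(r)\,\frac{dr}r<\infty,\qquad
\Phi\big(\alpha^{1-n}(r)\big)\le\Phi(1)+\frac1r .
\end{equation}
The first relation follows from the substitution $\tau=1/r$. The second
follows from \eqref{inv}, since $\alpha^{1-n}(r)<\Phi^{-1}(1/r)$ wherever
$\alpha(r)<1$.

For $0\le\varepsilon<1$, let $\alpha_\varepsilon(r)=1$ for $r\le\varepsilon$
and $\alpha_\varepsilon(r)=\alpha(r)$ for $r>\varepsilon$. Define
\[
g_\varepsilon(x)=\frac x{|x|}\,
\exp\int_1^{|x|}\alpha_\varepsilon(r)\,\frac{dr}r,\qquad x\ne0 .
\]
Each $g_\varepsilon$ is the identity for $|x|\ge1$. If $\varepsilon>0$, it is
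linear for $|x|\le\varepsilon$ and extends by $g_\varepsilon(0)=0$ to a
bi-Lipschitz homeomorphism of $\Rn$, while
\begin{equation}\label{jump}
e^{-J}\le|g_\varepsilon(x)|\le1\qquad\text{for }|x|=\varepsilon .
\end{equation}
The mapping $g_0$ is a locally bi-Lipschitz homeomorphism of
$\Rn\setminus\{0\}$ onto $\{|y|>e^{-J}\}$. In all cases the radial stretching
is $\alpha_\varepsilon(|x|)\le1$ times the tangential one almost everywhere.
So $K_I(x,g_\varepsilon)=\alpha_\varepsilon^{1-n}(|x|)$, and by \eqref{two}
\begin{equation}\label{KI}
\Phi(K_I(x,g_\varepsilon))\le\Phi(1)+1/|x|\qquad\text{a.e.}
\end{equation}

It remains to place these mappings in $D$. Take $b\notin D$; conjugating by
$\iota$ if necessary, assume $b\ne\infty$. Choose a ball $B(x_0,d)\subset D$
disjoint from $B(b,d)$. For $0<\varepsilon<1$ and $x\in D$ put
\[
f_\varepsilon(x)=
\begin{cases}
x_0+d\,g_\varepsilon\big((x-x_0)/d\big),& x\in B(x_0,d),\\
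b+d\,g_0\big((x-b)/d\big),& x\in B(b,d),\\
x&\text{otherwise.}
\end{cases}
\]
These homeomorphisms are locally bi-Lipschitz, so they belong to
$W^{1,n}_{\rm loc}$ and have locally bounded $K_I$. All of them omit the ball
$B(b,de^{-J})$. By \eqref{KI},
\[
\Phi(K_I(x,f_\varepsilon))\le\Phi(1)+\frac d{|x-x_0|}+\frac d{|x-b|}
\qquad\text{a.e.},
\]
and the right-hand side is integrable against $(1+|x|^2)^{-n}dm(x)$ because
$n\ge2$. Hence all $f_\varepsilon$ lie in one class $\SP\subset\RR$.

However, $f_\varepsilon(x_0)=x_0$, while \eqref{jump} gives
$de^{-J}\le|f_\varepsilon(x)-x_0|\le d$ for $|x-x_0|=\varepsilon d$. So this
class is not equicontinuous at $x_0$, and it is not normal.
\end{proof}

\begin{corollary}
Let $D\ne\Rb$, and let $\Phi$ be non-decreasing and convex with
$\Phi(0)<\infty$. Then \eqref{div} is necessary and sufficient for the
equicontinuity, or normality, of all the classes $\RR$, and likewise of all
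the classes $\SP$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{DDS} V. Desyatka, O. Dovhopiatyi and E. Sevost'yanov, \emph{On
boundary non-preserving mappings with integral constraints},
arXiv:2603.00969.

\bibitem{Ge} F. W. Gehring, \emph{Rings and quasiconformal mappings in
space}, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{GMSV} V. Gutlyanski\u{\i}, O. Martio, T. Sugawa and M. Vuorinen,
\emph{On the degenerate Beltrami equation}, Trans. Amer. Math. Soc. 357
(2005), 875--900.

\bibitem{HHPS} O. Hirviniemi, L. Hitruhin, I. Prause and E. Saksman, \emph{On
mappings of finite distortion that are quasiconformal in the unit disk},
arXiv:2104.10961.

\bibitem{Hi} L. Hitruhin, \emph{Pointwise rotation for mappings with
exponentially integrable distortion}, arXiv:1512.07447.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric Function Theory and
Non-linear Analysis}, Clarendon Press, Oxford, 2001.

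\bibitem{KKMOZ} J. Kauhanen, P. Koskela, J. Mal\'y, J. Onninen and X. Zhong,
\emph{Mappings of finite distortion: sharp Orlicz-conditions}, Rev. Mat.
Iberoam. 19 (2003), 857--872.

\bibitem{KO} P. Koskela and J. Onninen, \emph{Mappings of finite distortion:
capacity and modulus inequalities}, J. Reine Angew. Math. 599 (2006), 1--26.

\bibitem{MRSY} O. Martio, V. Ryazanov, U. Srebro and E. Yakubov, \emph{Moduli
in Modern Mapping Theory}, Springer, New York, 2009.

\bibitem{RS07} V. Ryazanov and E. Sevost'yanov, \emph{Equicontinuous classes
of ring $Q$-homeomorphisms}, Sib. Math. J. 48 (2007), 1093--1105.

\bibitem{RS} V. Ryazanov and E. Sevost'yanov, \emph{Equicontinuity of
mappings quasiconformal in the mean}, arXiv:1003.1199.

\bibitem{RSY} V. Ryazanov, U. Srebro and E. Yakubov, \emph{On integral
conditions in the mapping theory}, arXiv:1001.3515.

\bibitem{Sev} E. Sevost'yanov, \emph{On global behavior of mappings with
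integral constraints}, arXiv:2101.08859.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional
Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, Berlin, 1971.

\end{thebibliography}
\end{document}
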